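\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{pb}[lemma]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Bc}{\overline{\mathbb B}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Rc}{\mathrm{Ric}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\cL}{\mathcal L}
\newcommand{\ep}{\varepsilon}

\title[Ricci flows coming out of metric spaces]{A short proof of initial regularity for Ricci flows coming out of metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M,g(t))_{t\in(0,T]}$ be a possibly incomplete Ricci flow with $\Rc\ge-1$ and
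$|\Rm|\le c_0/t$. Deruelle, Schulze and Simon proved that the flow extends smoothly to time
zero near any point at which its limiting distance is that of a smooth Riemannian manifold.
We give a short proof of this theorem and of its counterpart for continuous initial metrics.
The proof consists of one barrier, one blow-up and one comparison with a Taylor polynomial.
The only equation that has to be solved is the scalar heat equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
The subject of this note is the following question from \cite{DSS}.

\begin{pb}
Suppose that a Ricci flow is smooth for $t>0$, and that its distance functions converge, as
$t\searrow0$, to the distance of a smooth Riemannian manifold. Is the flow smooth up to $t=0$?
\end{pb}

Throughout, $(M^n,g(t))_{t\in(0,T]}$ is a smooth Ricci flow on a connected manifold, not assumed
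complete, and $x_0\in M$. We assume that for some $c_0<\infty$ and all $t\in(0,T]$,
\begin{equation}\label{hyp}
|\Rm(g(t))|\le \frac{c_0}{t},\qquad \Rc(g(t))\ge-g(t),\qquad B_{g(t)}(x_0,1)\Subset M .
\end{equation}
The initial value of such a flow is defined by the next lemma, in which $d_t=d(g(t))$.

\begin{lemma}[Simon--Topping, {\cite[Lemma 3.1]{ST}}]\label{ST}
Assume \eqref{hyp}. Then the set $X=\bigcap_t B_{g(t)}(x_0,\frac12)$ is a neighbourhood of $x_0$.
On $X$ the distances $d_t$ converge, as $t\searrow0$, to a metric $d_0$ which induces the topology
of $X\subset M$. There is $\beta=\beta(n,c_0)$ such that on $X\times X$,
\begin{equation}\label{dist}
d_s-\beta(\sqrt t-\sqrt s)\le d_t\le e^{t-s}d_s\qquad\text{for } 0\le s\le t\le T .
\end{equation}
\end{lemma}

In \cite{ST} the first assertion is obtained for short time intervals $(0,T']$. It follows for
$(0,T]$ because $g(t)\le e^{2T}g(T')$ for $t\ge T'$.

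\begin{defn}\label{def}
We call $d_0$ \emph{smoothly} (\emph{continuously}) \emph{Riemannian near $x_0$} if a neighbourhood
of $x_0$ in $(X,d_0)$ admits a distance preserving map into $(W,d(h))$, where $W$ is a connected
smooth $n$-manifold and $h$ is a smooth (continuous) Riemannian metric on $W$.
\end{defn}

This holds whenever some ball $B_{d_0}(x_0,r)$ is smoothly (continuously) $n$-Riemannian in the
sense of \cite[Definitions 1.4 and 1.5]{DSS}. The map into $W$ is not assumed to be differentiable
with respect to the smooth structure of $M$.

\subsection{Main results}
We reprove the two main theorems of \cite{DSS}.

\begin{thm}[{\cite[Theorem 1.6]{DSS}}]\label{smooth}
Assume \eqref{hyp}, and let $d_0$ be smoothly Riemannian near $x_0$. Then for all sufficiently small
$s>0$ there is a smooth Riemannian metric $g_0$ on $B_{d_0}(x_0,s)$ such that setting $g(0)=g_0$
makes $g$ a smooth Ricci flow on $B_{d_0}(x_0,s)\times[0,T]$.
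\end{thm}

\begin{thm}[{\cite[Theorem 1.7]{DSS}}]\label{cont}
Assume \eqref{hyp}, and let $d_0$ be continuously Riemannian near $x_0$. Then there are $r,S>0$, a
continuous Riemannian metric $\tilde g_0$ on the Euclidean ball $\B_r$, and smooth embeddings
$Z_t:B_{d_0}(x_0,2r)\to\R^n$, $t\in(0,S]$, with images containing $\B_r$, such that
$(Z_t)_*g(t)\to\tilde g_0$ uniformly on $\B_r$ as $t\searrow0$.
\end{thm}

In \cite{DSS} the second theorem is stated along a given sequence $t_i\searrow 0$. To obtain that
form, use the maps $Z_{\min(t_i,S)}$.

\subsection{Related results}
The closest earlier work is \cite{DSS} itself, and we keep its plan. The Ricci-harmonic map heat flow
\cite[Section 6]{HamFor} turns $g$ into a Ricci-DeTurck flow $\tilde g$. One shows that $\tilde g$ is
continuous, and then smooth, up to $t=0$, and returns to $g$ by an argument of Hamilton. The work lies
in three steps, each of which is done differently here.

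\begin{enumerate}
\item In \cite[Sections 2 and 3]{DSS} the heat flow is built from mollified distance coordinates,
using local gradient and Hessian estimates. We start it from an arbitrary chart, without mollifying,
and need only a $C^0$ estimate.
\item In \cite[Sections 3 and 4]{DSS} the continuity of $\tilde g$ comes from a regularity theorem for
almost isometries on flows with $t|\Rm|$ small. That theorem is applied twice, and is combined with the
volume convergence theorem of Cheeger and Colding. We blow up the metric and the map together, once.
No smallness is required, and Brouwer's fixed point theorem replaces volume convergence.
\item In \cite[Sections 5 and 6]{DSS} the smoothness of $\tilde g$ comes from an existence theory for
the nonlinear Dirichlet problem with continuous boundary values, together with an $L^2$ uniqueness
theorem. We need neither, since we compare $\tilde g$ with a polynomial in $t$.
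\end{enumerate}

The individual devices have precedents. Our barrier is modelled on Perelman's use of $d_t+C\sqrt t$
\cite[Lemma 8.3]{Per}. The flatness of blow-ups is shown in \cite[Lemma 4.2]{DSS}, and Hochard
\cite[Section II.3]{Hoc} estimates the heat flow by blow-up arguments. Lemma \ref{bes} is a version of
Besicovitch's inequality \cite{Bes}, \cite[Section 5.6]{BBI}, proved with McShane's formula \cite{McS}.
Flower, Lee and Schulze \cite{FLS} use that formula to remove the additive error in \eqref{dist}, and
also use a degree argument, in their work on uniqueness. Applying the maximum principle to the squared
difference of two nearby metrics is standard for the Ricci-DeTurck flow \cite{Sim,Lee}. Decay of
infinite order for the difference of two exact solutions appears in \cite{DSS2}. Finally, Lee and
Topping \cite{LT} prove regularity at time zero under a lower $\mathrm{IC}_1$ curvature bound.

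\subsection{Outline of paper}
Sections \ref{sec:heat}, \ref{sec:cont} and \ref{sec:taylor} carry out the three steps above.
Theorem \ref{cont} is proved at the end of Section \ref{sec:cont}, and Theorem \ref{smooth} in Section
\ref{sec:final}. No result of \cite{DSS} is used. Besides Lemma \ref{ST}, we rely on linear parabolic
theory, the Laplacian and Bishop--Gromov comparison theorems, and Hamilton's compactness theorem in the
following local form (\cite{HamC,CGT}; see \cite[Theorem 5.15]{MT}).

\begin{thm}\label{cpt}
Let $(M_i^n,g_i(s),p_i)_{s\in(0,2)}$ be pointed Ricci flows with $|\Rm|\le c_0/s$. Suppose that
$\liminf_i\vol B_{g_i(1)}(p_i,1)>0$, and that for each $\rho$ we have $B_{g_i(1)}(p_i,\rho)\Subset M_i$
for large $i$. Then, after passing to a subsequence, there are a Ricci flow
$(N^n,g_\infty(s),p_\infty)_{s\in(0,2)}$ with complete time slices, and embeddings $\varphi_i$ into
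$M_i$ of open sets exhausting $N$, such that $\varphi_i(p_\infty)=p_i$ and $\varphi_i^*g_i\to g_\infty$
in $C^\infty_{loc}(N\times(0,2))$.
\end{thm}

\subsection{Notation}
$\B_\rho\subset\R^n$ is the open ball of radius $\rho$ about $0$, $\omega_n$ is the volume of $\B_1$,
and $\delta$ is the Euclidean metric. $D$ denotes Euclidean derivatives in space. Repeated upper and
lower indices are summed.

\section{Ricci-harmonic map heat flow coming out of a chart}\label{sec:heat}

From now on $d_0$ is continuously Riemannian near $x_0$. Compose the map in Definition \ref{def} with a
chart of $W$. By invariance of domain this gives a homeomorphism $F$ from an open neighbourhood
$U\subset X$ of $x_0$ onto an open subset of $\R^n$. We regard $h$ as a metric on $F(U)$, and arrange
that $F(x_0)=0$ and $h(0)=\delta$. For every $z\in F(U)$,
\begin{equation}\label{inf}
\frac{d_0(p,q)}{|F(p)-F(q)|_{h(z)}}\to1\qquad\text{as } F(p),F(q)\to z,\quad p\neq q .
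\end{equation}
Indeed, $h$ is close to $h(z)$ on a small ball about $z$, and curves which leave that ball are too long
to affect the distance. After shrinking $U$ we therefore have
\begin{equation}\label{bilip}
\tfrac23|F(p)-F(q)|\le d_0(p,q)\le\tfrac32|F(p)-F(q)|\qquad\text{for } p,q\in U .
\end{equation}
Now replace $g(t)$, $d_0$, $F$, $h(x)$ by $\lambda^2g(t/\lambda^2)$, $\lambda d_0$, $\lambda F$,
$h(x/\lambda)$ with $\lambda$ large, keeping the sets $X$ and $U$. This preserves \eqref{hyp},
\eqref{dist}, \eqref{inf} and \eqref{bilip}, and lets us assume that
\[
T\ge1,\qquad B_{g(t)}(x_0,100)\Subset M,\qquad \Bc_5\subset F(U),\qquad B_{d_0}(x_0,2)\subset U .
\]
We write $U_\rho=F^{-1}(\B_\rho)$.

\begin{lemma}\label{heat}
There are a constant $K$ and a smooth map $Z:U_4\times(0,1]\to\R^n$ such that $Z_t=Z(\cdot,t)$ satisfies
\begin{equation}\label{Z}
\partial_tZ=\Delta_{g(t)}Z,\qquad |Z_t-F|\le K\sqrt t .
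\end{equation}
\end{lemma}

\begin{proof}
Choose a smooth domain $\Omega$ with $U_4\subset\Omega\Subset U_5$. For $\tau\in(0,1)$, let $Z^\tau$
solve the heat equation of $g(t)$ on $\Omega\times(\tau,1]$, with the continuous values $F$ on the
parabolic boundary. It is enough to prove $|Z^\tau_t-F|\le K\sqrt t$ with $K$ independent of $\tau$.
Interior estimates then give a smooth limit $Z$ along a sequence $\tau\searrow0$.

Fix $p\in\Omega$. By \eqref{dist} and \eqref{bilip}, $\overline\Omega\subset B_{g(t)}(p,50)\Subset M$
for $t\le1$. Laplacian comparison gives $\Delta d_t^2(p,\cdot)\le c$ on $\Omega$ in the barrier sense,
where $c=c(n)>0$. The function $\sigma(q,t)=\sqrt{d_t^2(p,q)+t}$ therefore satisfies
\begin{equation}\label{sigma}
\Delta\sigma\le\frac{c}{2\sqrt t}\ \text{ in the barrier sense},\qquad
\sigma+\beta\sqrt t\ \text{ is nondecreasing in }t .
\end{equation}
The first property uses the concavity of the square root. The second follows from \eqref{dist}, since
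$\sqrt{d^2+t}$ is increasing in $d$ and $t$, and $1$-Lipschitz in $d$. For a unit vector $a\in\R^n$ put
\[
\psi=\sigma+(\beta+c+1)\sqrt t,\qquad \zeta=\tfrac23\langle a,Z^\tau-F(p)\rangle .
\]
As $\psi\ge d_t(p,\cdot)+\beta\sqrt t\ge d_0(p,\cdot)\ge\frac23|F-F(p)|$, we have $\zeta\le\psi$ on the
parabolic boundary. At a maximum of $\zeta-\psi$ off the parabolic boundary, \eqref{sigma} would give
\[
\partial_t\zeta\ge\frac{c+1}{2\sqrt t}>\frac{c}{2\sqrt t}\ge\Delta\zeta ,
\]
which contradicts the heat equation. So $\zeta\le\psi$ everywhere. Evaluating at $p$ and varying $a$
gives $|Z^\tau(p,t)-F(p)|\le\frac32(\beta+c+2)\sqrt t$.
\end{proof}

\section{Blow-ups and the continuous setting}\label{sec:cont}

In this section we show that $Z_t$ is a chart in which $g(t)$ converges to $h$. We will twice use the
following fact. Let $G:E\to\Bc_L$ be a homeomorphism and let $f:E\to\R^n$ be continuous. Then
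\begin{equation}\label{brouwer}
|f-G|\le a<L\ \text{ on }E\quad\Longrightarrow\quad \Bc_{L-a}\subset f(E).
\end{equation}
Indeed, for $|y|\le L-a$ the map $x\mapsto y+x-f(G^{-1}(x))$ sends $\Bc_L$ to itself, so it has a fixed
point.

\begin{lemma}\label{bes}
Let $E$ be a subset of a connected Riemannian $n$-manifold with distance $d$. Let $G:E\to\Bc_L$ be a
homeomorphism with $|G(p)-G(q)|\le d(p,q)+b$ for all $p,q\in E$, where $\sqrt n\,b<L$. Then
$\vol E\ge\omega_n(L-\sqrt n\,b)^n$.
\end{lemma}

\begin{proof}
The functions $f^j(p)=\min_{q\in E}\big(G^j(q)+d(p,q)\big)$ are $1$-Lipschitz, and
$G^j-b\le f^j\le G^j$ on $E$. By \eqref{brouwer}, the image of $E$ under $f=(f^1,\dots,f^n)$ contains
$\Bc_{L-\sqrt n b}$. The Jacobian of $f$ is at most $\prod_j|\nabla f^j|\le1$ almost everywhere, so the
area formula gives the claim.
\end{proof}

Consider any sequences $t_i\to0$ and $p_i\in U_3$. Pass to a subsequence with $F(p_i)\to z$, and choose
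a matrix $A$ with $A^{\top}A=h(z)$. For $s\in(0,2)$ and large $i$, define
\begin{gather*}
g_i(s)=t_i^{-1}g(t_is),\\
F_i=t_i^{-1/2}A\big(F-F(p_i)\big),\qquad Y_i(\cdot,s)=t_i^{-1/2}A\big(Z_{t_is}-F(p_i)\big).
\end{gather*}
Then $|\Rm(g_i(s))|\le c_0/s$, $\Rc(g_i)\ge-t_ig_i$ and $\partial_sY_i=\Delta_{g_i(s)}Y_i$.

\begin{lemma}\label{blow}
After passing to a subsequence, there are embeddings $\varphi_i$ into $M$ of open sets exhausting
$\R^n$, with $\varphi_i(0)=p_i$, and a Euclidean isometry $I$, such that
\[
\varphi_i^*g_i\to\delta\quad\text{and}\quad Y_i\circ\varphi_i\to I
\qquad\text{in } C^\infty_{loc}(\R^n\times(0,2)).
\]
\end{lemma}

\begin{proof}
Let $b=2\beta+1$ and $K'=\|A\|K$, and fix $L>\sqrt n\,b$. For large $i$, the set
$E_i(L)=F_i^{-1}(\Bc_L)$ lies in $U_4$, and $F_i$ maps it homeomorphically onto $\Bc_L$. By
\eqref{dist}, \eqref{inf} and \eqref{Z}, there are $\ep_i=\ep_i(L)\to0$ such that for all
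$p,q\in E_i(L)$ and $s\in(0,2)$,
\begin{gather}
-\beta\sqrt s-\ep_i\le d(g_i(s))(p,q)-|F_i(p)-F_i(q)|\le\ep_i ,\label{di}\\
|Y_i(p,s)-F_i(p)|\le K'\sqrt s .\label{Yi}
\end{gather}
We have $F_i(p_i)=0$, and a curve from $p_i$ which leaves $E_i(L)$ meets the set $|F_i|=L$. Hence
\eqref{di} gives, for large $i$,
\begin{equation}\label{incl}
B_{g_i(s)}(p_i,L-b)\subset E_i(L)\subset B_{g_i(s)}(p_i,L+1).
\end{equation}
As $L$ is arbitrary, balls of any fixed radius about $p_i$ have compact closure for large $i$.

\emph{The metrics.} Lemma \ref{bes} and \eqref{di} give
$\vol_{g_i(s)}E_i(L)\ge\omega_n(L-\sqrt n\,b)^n$ for large $i$. By \eqref{incl} and Bishop--Gromov,
for $0<\rho<L$,
\[
\liminf_{i\to\infty}\frac{\vol B_{g_i(s)}(p_i,\rho)}{\omega_n\rho^n}
\ge\Big(\frac{L-\sqrt n\,b}{L+1}\Big)^n .
\]
Letting $L\to\infty$ shows that the left side is at least $1$, for all $\rho$ and $s$. So Theorem
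\ref{cpt} applies. Each time slice of the limit is complete, has $\Rc\ge0$, and satisfies
$\vol B(p_\infty,\rho)\ge\omega_n\rho^n$ for all $\rho$. By the equality case of Bishop--Gromov it is
Euclidean space. A flat Ricci flow is constant in time, so the limit is the static flow
$(\R^n,\delta,0)$. In particular,
\[
d(g_i(s))(\varphi_i(y),\varphi_i(y'))\to|y-y'|\qquad\text{for all } y,y'\in\R^n,\ s\in(0,2).
\]

\emph{The maps.} By \eqref{Yi} and \eqref{incl}, the maps $Y_i\circ\varphi_i$ are locally uniformly
bounded. They solve heat equations whose coefficients converge smoothly. So a subsequence converges in
$C^\infty_{loc}$ to a solution $Y$ of the Euclidean heat equation on $\R^n\times(0,2)$. From
\eqref{Yi} and \eqref{di} we obtain
\begin{gather*}
|Y(y,s)-Y(y,s')|\le K'(\sqrt s+\sqrt{s'}),\\
\big|\,|Y(y,s)-Y(y',s)|-|y-y'|\,\big|\le(2K'+\beta)\sqrt s .
\end{gather*}
By the first inequality, $Y(\cdot,s)$ has a limit $I$ as $s\searrow0$, and $|Y-I|\le K'\sqrt s$. By the
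second, $I$ preserves distances, so it is an affine isometry. Thus $Y-I$ is a bounded solution of the
heat equation with zero initial values, and it vanishes.
\end{proof}

\begin{thm}\label{gauge}
There is $S\in(0,1)$ with $K\sqrt S\le\frac18$ such that, for $t\in(0,S]$, the map $Z_t|_{U_3}$ is an
embedding and $\Bc_1\subset Z_t(\overline{U_{5/4}})$. The metrics $\tilde g(t)=(Z_t|_{U_3})_*g(t)$
satisfy
\begin{equation}\label{conv}
\tilde g(t)\to h\quad\text{and}\quad t^{k/2}D^k\tilde g(t)\to0\quad\text{for each }k\ge1,
\end{equation}
uniformly on $\Bc_1$ as $t\searrow0$.
\end{thm}

\begin{proof}
A map which is $C^1$-close to an isometry on a Euclidean ball is an embedding of that ball. So in
Lemma \ref{blow}, for any fixed $\rho$, the map $Y_i(\cdot,1)$ embeds $B_{g_i(1)}(p_i,\rho)$ when $i$ is
large.

Suppose that $Z_{t_i}|_{U_3}$ fails to be an embedding for some sequence $t_i\to0$. Then there are
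$p_i\in U_3$ such that either $dZ_{t_i}$ is singular at $p_i$, or $Z_{t_i}(p_i)=Z_{t_i}(q_i)$ for some
$q_i\in U_3\setminus\{p_i\}$. In the second case $|F(p_i)-F(q_i)|\le2K\sqrt{t_i}$, so
$d(g_i(1))(p_i,q_i)$ is bounded by \eqref{dist} and \eqref{bilip}. Both cases contradict the previous
paragraph. This gives $S$, and the inclusion follows from \eqref{Z} and \eqref{brouwer}.

It suffices to check \eqref{conv} along a subsequence of any given $x_i\in\Bc_1$ and $t_i\to0$. Write
$x_i=Z_{t_i}(p_i)$ with $p_i\in U_3$, and apply Lemma \ref{blow}. Note that $x_i\to z$ by \eqref{Z}.
The push-forward of $g_i(1)$ by $Y_i(\cdot,1)$ has the matrix
\[
y\mapsto (A^{-1})^{\top}\,\tilde g\big(F(p_i)+\sqrt{t_i}\,A^{-1}y,\;t_i\big)\,A^{-1},
\]
and by the lemma it tends to $\delta$ in $C^\infty_{loc}(\R^n)$. Evaluate it and its derivatives at the
bounded sequence of points $y=Y_i(p_i,1)$. We get $\tilde g(x_i,t_i)\to A^{\top}A=h(z)=\lim h(x_i)$ and
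$t_i^{k/2}D^k\tilde g(x_i,t_i)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cont}]
By \eqref{bilip}, $\overline{U_{5/4}}\subset B_{d_0}(x_0,2)\subset U_3$. So Theorem \ref{gauge} gives
the result for the rescaled flow, with $r=1$ and $\tilde g_0=h$. Now undo the scaling.
\end{proof}

\section{A pointwise estimate for the Ricci-DeTurck flow}\label{sec:taylor}

The family $\tilde g$ is smooth on $\Bc_1\times(0,S]$ by the inverse function theorem. It is a
Ricci-DeTurck flow with background $\delta$, and we derive the form of the equation that we need. Let
$u=\tilde g^{-1}$, so that $u^{ij}(Z,t)=\langle\nabla Z^i,\nabla Z^j\rangle_{g(t)}$. Since $Z$ solves the
heat equation, the chain rule and Bochner's formula along the Ricci flow give
\[
(\partial_tu^{ij}-u^{ab}\partial_a\partial_bu^{ij})(Z,t)
=(\partial_t-\Delta_{g(t)})\langle\nabla Z^i,\nabla Z^j\rangle
=-2\langle\nabla^2Z^i,\nabla^2Z^j\rangle .
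\]
In the coordinates $Z_t$ we have $(\nabla^2Z^i)_{ab}=-\Gamma^i_{ab}(\tilde g)$, which is linear in $Du$.
Therefore
\begin{equation}\label{RDT}
\partial_tu=P(u):=u^{ab}\partial_a\partial_bu+Q(u,Du),
\end{equation}
where $Q(u,\cdot)$ is a quadratic map whose coefficients depend smoothly on the positive definite
matrix $u$.

\begin{lemma}\label{taylor}
Let $u\in C^0(\Bc_1\times[0,S])\cap C^\infty(\B_1\times(0,S])$ be a solution of \eqref{RDT} with values
in the positive definite symmetric matrices. Assume that $u(\cdot,0)\in C^\infty(\Bc_1)$, and that
$t^{k/2}D^ku$ is bounded for every $k$. Then every $D^ku$ is bounded on $\B_{1/4}\times(0,S]$.
\end{lemma}

\begin{proof}
Fix $k\ge1$ and let $m=k(k+1)/2$. Only small $t$ need to be considered. The constants $C$, $C'$ below,
and the meaning of ``small'', may depend on $u$ and $k$. By compactness, the eigenvalues of $u$ lie in
some interval $[\theta,\Lambda]$ with $\theta>0$.

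\emph{Step 1: the Taylor polynomial.} Define $v=\sum_{j=0}^mt^jv_j(x)$ as follows. Put
$v_0=u(\cdot,0)$, and let $(j+1)v_{j+1}$ be the coefficient of $t^j$ in the Taylor expansion of $P(v)$
at $t=0$. This coefficient depends only on $v_0,\dots,v_j$, so the recursion makes sense. Then $v$ is
smooth, and for small $t$ it is positive definite and satisfies $|\partial_tv-P(v)|\le Ct^m$ on $\Bc_1$.

\emph{Step 2: the maximum principle.} Let $w=u-v$ and $\cL=\partial_t-u^{ab}\partial_a\partial_b$. Then
\[
\cL w=w^{ab}\partial_a\partial_bv+Q(u,Dv+Dw)-Q(v,Dv)+\big(P(v)-\partial_tv\big).
\]
Since the derivatives of $v$ are bounded, it follows that
\[
\cL|w|^2\le-2\theta|Dw|^2+C|w|\big(|w|+|Dw|+|Dw|^2+t^m\big).
\]
Now $w$ is continuous and vanishes at $t=0$. So $|w|\le\min(1,\theta/C)$ on $\Bc_1$ for small $t$, and
Young's inequality gives $\cL|w|^2\le C'|w|^2+t^{2m}$. Hence
\[
f=e^{-C't}|w|^2-t^{2m+1}\qquad\text{satisfies}\qquad \cL f\le0,\quad f\le1,\quad f(\cdot,0)=0 .
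\]
For $y\in\B_{1/2}$ and a constant $\mu>0$, consider the positive function
\[
\Phi(x,t)=2\exp\Big(\Lambda\mu^2t-\frac{\mu}{2\sqrt n}\Big)\sum_{j=1}^n\cosh\big(\mu(x^j-y^j)\big).
\]
We have $\cL\Phi\ge0$, because the diagonal entries of $u$ are at most $\Lambda$. We also have
$\Phi\ge1$ for $x\in\partial\B_1$, because then $|x^j-y^j|\ge1/(2\sqrt n)$ for some $j$. The maximum
principle gives $f\le\Phi$. Evaluate this at $(y,t)$ and then choose $\mu=t^{-1/2}$, to obtain
$f(y,t)\le2n\,e^{\Lambda-1/(2\sqrt{nt})}$. Consequently, for small $t$,
\[
|w|\le Ct^m\qquad\text{on }\B_{1/2}.
\]

\emph{Step 3: interpolation.} Taylor's theorem on balls of radius $\ell\le\frac14$, together with the
equivalence of norms on polynomials of degree at most $k$, gives
\[
\sup_{\B_{1/4}}|D^kw|\le C\Big(\ell^{-k}\sup_{\B_{1/2}}|w|+\ell\sup_{\B_{1/2}}|D^{k+1}w|\Big)
\le C\big(\ell^{-k}t^m+\ell\,t^{-(k+1)/2}\big).
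\]
For $\ell=t^{(k+1)/2}$ the right side equals $2C$. So $D^ku=D^kv+D^kw$ is bounded.
\end{proof}

\section{Smoothness of the Ricci flow at time zero}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{smooth}]
Now $h$ is smooth. By Theorem \ref{gauge}, Lemma \ref{taylor} applies to $u=\tilde g^{-1}$, extended by
$u(\cdot,0)=h^{-1}$. So on $\B_{1/4}\times(0,S]$ the metrics $\tilde g(t)$ are uniformly equivalent to
$\delta$ and have bounded spatial derivatives of all orders. The map $Z_t$ is an isometry from $g(t)$ to
$\tilde g(t)$, and $Z_t(U_{1/8})\subset\B_{1/4}$ by \eqref{Z}. Hence, for all $k\ge0$,
\begin{equation}\label{curv}
|\nabla^k\Rm(g(t))|_{g(t)}\le C_k\qquad\text{on } U_{1/8}\times(0,S].
\end{equation}

We finish with Hamilton's argument \cite[Section 14]{Ham82}, on $U_{1/8}\times(0,S]$. By \eqref{curv}
and $\partial_tg=-2\Rc$, the metrics $g(t)$ are uniformly equivalent to $g(S)$. Let $\bar\nabla$ be the
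connection of $g(S)$. The tensor $H=\nabla-\bar\nabla$ vanishes at time $S$ and satisfies
$\partial_tH=g^{-1}*\nabla\Rc$. Thus $\partial_t\bar\nabla^kH$ is a polynomial in $g^{-1}$, the tensors
$\nabla^j\Rc$ with $j\le k+1$, and the tensors $\bar\nabla^jH$ with $j<k$. By induction on $k$ and
integration in time, every $\bar\nabla^kH$ is bounded. Then so is every
$\partial_t\bar\nabla^kg=-2\bar\nabla^k\Rc$.

It follows that $g(t)$ converges in every $C^k$ norm, as $t\searrow0$, to a smooth positive definite
metric $g_0$ on $U_{1/8}$. The Ricci flow equation expresses time derivatives through spatial ones, so
all space-time derivatives of $g$ extend continuously to $t=0$. Since
$B_{d_0}(x_0,\frac1{12})\subset U_{1/8}$, undoing the scaling completes the proof.
\end{proof}

\end{document}
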